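\documentclass[runningheads,envcountsame]{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\comp}{\operatorname{comp}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\cdclrule}[4]{\smallskip\noindent\makebox[13ex][l]{\bfseries #1}$#2\;\Rightarrow\;#3$\par\smallskip\noindent #4\par}

\begin{document}

\title{First-UIP Clause Learning with a Static Variable Order Cannot Simulate Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Static Variable Orders Cannot Simulate Resolution}
\institute{}

\maketitle

\begin{abstract}
  We show that CDCL with exhaustive propagation and first-UIP learning cannot polynomially simulate
  resolution if its decisions follow a static variable order, even the best order for the input.
  This answers a question of Mull, Pang, and Razborov for the standard learning scheme.
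  Our clause sets have $O(n^3)$ clauses and resolution refutations with $O(n^3)$ steps, but every order
  forces $2^{n/2-2}$ learned clauses, for any choice of polarities, propagations, and restarts.
  The same bound holds for every learning scheme, including clause minimization, if the oldest
  unit clause is propagated first.
  The proof compares ordered trails with model candidates, as does the simulation of
  superposition by SCL.
\end{abstract}

\section{Introduction}

Conflict-driven clause learning (CDCL)~\cite{GRASP} is the basis of current SAT solvers. With restarts and
freely chosen decisions it polynomially simulates resolution~\cite{PD,AFT}.
The simplest way to give up this freedom is a \emph{static order}: the solver always decides the smallest
undefined variable. Mull, Pang, and Razborov~\cite{MPR} asked whether there are clause sets with polynomial
resolution refutations on which such a solver needs superpolynomial time \emph{for every order}.
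They settled two extreme cases. If learned clauses consist of decisions only, the solver is equivalent to
ordered resolution, which is exponentially weaker than resolution~\cite{BEGJ}. If the solver learns the first
new clause of the conflict analysis and may ignore unit and false clauses, it is equivalent to resolution.
Later work that describes static orders as too weak~\cite{VLFKG,SVG} refers to the first of these results.
Neither result covers the textbook solver, which propagates exhaustively and learns the clause of the first
unique implication point (UIP)~\cite{ZMMM}. The lower bound of Vinyals~\cite{Vinyals} concerns dynamic
heuristics that favor the variables of recent conflicts. To our knowledge, the question has remained open for
the textbook solver.

Lower bounds for ordered resolution do not carry over to this solver, for three reasons:
(i)~propagation assigns variables out of order,
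(ii)~a first-UIP clause keeps propagated literals and need not mention the decisions behind them,
(iii)~such a clause can be reused under entirely different decisions.
For example, consider the order $P\prec Q\prec R\prec S$ and the clauses
\[
  (D_1)~\neg P\lor S,\qquad (D_2)~\neg Q\lor\neg S\lor R,\qquad (D_3)~\neg Q\lor\neg S\lor\neg R .
\]
Deciding $P$ and then $Q$ produces the trail $[P,\,S^{D_1},\,Q,\,R^{D_2}]$, in which $D_3$ is false.
Decision learning yields $\neg P\lor\neg Q$. The first-UIP clause is $\neg Q\lor\neg S$. It does not contain $P$,
and it is obtained by resolving on $R$ in the presence of the larger variable $S$, which ordered resolution
forbids.

We answer the question positively for the textbook solver. We construct clause sets $G_n$ with resolution
refutations of $O(n^3)$ steps on which it learns at least $2^{n/2-2}$ clauses under every order,
Thm.~\ref{thm:main}. Polarities, the order of propagations, backtracking, and restarts may all be chosen in the
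solver's favor. The bound also holds for an arbitrary learning scheme, provided that the solver propagates from
its oldest unit clause. As in~\cite{MPR}, clauses are never deleted.

Our argument has a parallel in the simulation of superposition by SCL due to Bromberger, Jain, and
Weidenbach~\cite{BJW}. Their strategy builds the trail along a fixed order, and their invariants tie it to the
model candidate of Bachmair and Ganzinger~\cite{BG}. What is learned is then dictated by the minimal clause that
is false in the candidate. In their setting the strategy \emph{chooses} this behavior. We let the clause set
\emph{enforce} a similar behavior on an initial segment of any order. Every model candidate for $G_n$ falsifies
exactly one clause, and the candidate can be chosen so that this clause contains the variable to be decided next.
Our invariant says that learned clauses inherit this property. It rules out the effect seen in the example, and
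the solver has to enumerate the assignments to the initial segment one by one.

The sets $G_n$ are a variant of the ordering principle~\cite{Krishnamurthy}, whose short refutation is due to
St{\aa}lmarck~\cite{Stalmarck}. Splitting clauses on guard variables is an idea of Alekhnovich
et al.~\cite{AJPU}. They guard transitivity clauses by fixed variables, whereas we guard the wide clauses by
variables selected through pointers. Assignments that falsify a single clause go back to Haken~\cite{Haken} and
were used for the ordering principle in~\cite{BonetGalesi,AJPU}.

Sec.~\ref{sec:prelim} introduces the calculus and the clause sets. Sec.~\ref{sec:lower} contains the lower bound.
It rests on the invariant of Def.~\ref{def:faithful}, which is preserved by learning,
Lem.~\ref{lem:uip} and Lem.~\ref{lem:oldest}, and which limits the progress made by a single clause,
Lem.~\ref{lem:progress}. We close with the cases that remain open. The appendix contains all proofs.

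\section{Preliminaries} \label{sec:prelim}

We work in propositional logic. A literal $L$ has the variable $\var(L)$ and the complement $\comp(L)$.
Clauses and \emph{assignments} are sets of literals without a complementary pair. The empty clause is $\bot$, and
$\comp(C):=\{\comp(L)\mid L\in C\}$. A literal $L$ is true in an assignment $\sigma$ if $L\in\sigma$, false if
$\comp(L)\in\sigma$, and undefined otherwise. A clause is \emph{false} in $\sigma$ if all its literals are false.
It is \emph{unit} in $\sigma$ if one of its literals is undefined and all others are false.

\paragraph{The Ordered CDCL Calculus:}
Fix a set $N$ of input clauses and a strict total order $\prec$ on its variables. A state is a pair $(\Gamma;U)$.
The \emph{trail} $\Gamma$ is a sequence of literals with distinct variables, which we also read as an assignment.
Each of them is either a \emph{decision} or a \emph{propagated} literal $L^D$ with \emph{reason} $D$.
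The \emph{level} of a variable on $\Gamma$, and of its two literals, is the number of decisions up to and including
its position. The sequence $U=C_1,\ldots,C_k$ lists the learned clauses. We put
$N_i:=N\cup\{C_1,\ldots,C_i\}$ and call an assignment \emph{$i$-closed} if no clause of $N_i$ is false or unit
in it. An $i$-closed assignment is $j$-closed for all $j\le i$. The rules are as follows.

\cdclrule{Propagate}{(\Gamma;U)}{(\Gamma,L^D;U)}
{provided $D\in N_k$ is unit in $\Gamma$ and $L$ is its undefined literal}

\cdclrule{Decide}{(\Gamma;U)}{(\Gamma,L;U)}
{provided $\Gamma$ is $k$-closed and $\var(L)$ is the smallest undefined variable}

\cdclrule{Learn}{(\Gamma;U)}{(\Gamma;U,C)}
{provided $C\notin N_k$ and there are clauses $E_0,\ldots,E_r=C$ such that $E_0\in N_k$ is false in $\Gamma$ and,
for $1\le i\le r$, some $L_i^{D_i}$ occurs on $\Gamma$, $\comp(L_i)\in E_{i-1}$, and $E_i$ is the resolvent of
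$E_{i-1}$ and $D_i$ on $\var(L_i)$}

\cdclrule{Backtrack}{(\Gamma,\Gamma';U)}{(\Gamma;U)}
{without any condition}

\smallskip
A \emph{run} starts with an empty trail and no learned clauses. It is a \emph{refutation} if it learns $\bot$.
Backtrack covers backjumping and restarts. In an application of Learn we call $E_0,D_1,\ldots,D_r$ the
\emph{premises} and the variables $\var(L_i)$ the \emph{pivots}. We use the following facts without further
comment. The clause $C$ is false in $\Gamma$. A total assignment that falsifies $C$ falsifies a premise.
Every variable of a premise occurs in $C$ or is a pivot, and the variable of a decision is never a pivot.

\begin{definition}[UIP Runs and Oldest-First Runs] \label{def:runs}
  A run is a \emph{UIP run} if in every application of Learn
  \begin{description}
    \item[(i)] at most one literal of $C$ has the highest level occurring in $C$, and
    \item[(ii)] every pivot of positive level stands on the trail to the right of all variables of $C$.
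  \end{description}
  A run is \emph{oldest-first} if Propagate uses a learned clause $C_i$ only on trails that are $(i-1)$-closed.
\end{definition}

Standard conflict analysis resolves the rightmost literal of the current clause until a single literal of the
highest level is left. This gives a UIP run, whether the analysis stops at the first UIP or at a later one, and
whether or not literals of level zero are removed afterwards. UIP runs may propagate in any order.
Oldest-first runs arise when the solver scans its clause list from the start and acts on the first clause that is
false or unit. Here Learn is unrestricted. In particular, it may minimize clauses~\cite{SB} or learn clauses that
are not asserting.

\paragraph{The Clause Sets:}
Let $n\ge4$. We call $1,\ldots,n$ \emph{vertices}. For $u<v$ there is an \emph{edge variable} $x_{uv}$, read as
``$u$ precedes $v$'', and $x_{vu}$ abbreviates $\neg x_{uv}$. This variable \emph{belongs to} $u$ and to $v$.
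Let $b$ be the least positive integer with $2^b\ge\binom n2+nb$, so $2^b=O(n^2)$. Every vertex $v$ has a
\emph{pointer} $p_v$ made of $b$ further variables, which belong to $v$ only. For $a\in\{0,1\}^b$, let
$[p_v\ne a]$ be the clause over these variables that is false exactly if they have the values $a$.
There are at most $2^b$ variables in total. Hence we can fix, for every $v$, a map $g_v$ from $\{0,1\}^b$
\emph{onto} the set of all variables that do not belong to $v$.

\begin{definition}[The Clause Set $G_n$] \label{def:gn}
  Let $M_v:=\bigvee_{u\ne v}x_{uv}$. The set $G_n$ consists of the \emph{transitivity clauses}
  \[ \neg x_{uv}\lor\neg x_{vw}\lor\neg x_{wu} \]
  for all distinct vertices $u,v,w$, and the \emph{guard clauses}
  \[ M_v\lor[p_v\ne a]\lor g_v(a), \qquad M_v\lor[p_v\ne a]\lor\neg g_v(a) \]
  for all vertices $v$ and all $a\in\{0,1\}^b$.
\end{definition}

Resolution can remove the guards and pointers first, which leaves the ordering principle.

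\begin{lemma}[Short Refutations] \label{lem:short}
  The set $G_n$ has $O(n^2)$ variables, $O(n^3)$ clauses, and a resolution refutation with $O(n^3)$ steps.
\end{lemma}

A \emph{candidate} is a total assignment that satisfies all transitivity clauses. It describes a linear order of
the vertices and a value for each pointer. If $v$ is the first vertex of this order and $a$ is the value of
$p_v$, then the candidate falsifies exactly one clause of $G_n$, one of the two guard clauses for $v$ and $a$.
We call the variable $g_v(a)$ of this clause the \emph{target} of the candidate.
A set of literals is \emph{orderable} if it is contained in a candidate. Equivalently, it is an assignment and
the arcs $u\to v$ given by its literals $x_{uv}$ form no directed cycle.

\section{Ordered CDCL Does Not Simulate Resolution} \label{sec:lower}

From now on $N=G_n$, and $\prec$ is an arbitrary order of its variables. We also fix a run together with one of
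the two properties of Def.~\ref{def:runs} that it has.

Let $A$ be the longest initial segment of $\prec$ whose variables together belong to at most $n-3$ vertices, and let
$W$ be the set of these vertices. A variable belongs to at most two vertices, so $n-4\le|W|\le n-3$.
A variable is \emph{local} if all vertices it belongs to are in $W$. Literals, clauses, and assignments are local
if all their variables are. We write $\loc(\sigma)$ for the set of local literals of $\sigma$.
All variables of $A$ are local, but a local variable may lie anywhere in the order.
An assignment $\sigma$ is \emph{open} if some variable of $A$ is undefined in it. Then $\nxt(\sigma)\in A$ denotes
its smallest undefined variable.

\begin{definition}[Witness] \label{def:witness}
  A \emph{witness} of an open assignment $\sigma$ is a candidate that contains $\loc(\sigma)$ and has the target
  $\nxt(\sigma)$. It is \emph{tight} if flipping the value of $\nxt(\sigma)$ yields a candidate again.
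  For a UIP run all witnesses are \emph{admissible}. For an oldest-first run only the tight ones are.
\end{definition}

\begin{definition}[Faithful Run] \label{def:faithful}
  A clause $C$ \emph{respects} an open assignment $\sigma$ if $\nxt(\sigma)$ occurs in $C$ or no admissible witness
  of $\sigma$ falsifies $C$. The run is \emph{faithful up to $k$} if, for all $1\le i\le k$, the clause $C_i$
  respects every open $(i-1)$-closed assignment.
\end{definition}

A witness shows that the input clauses without $\nxt(\sigma)$ have a model extending $\loc(\sigma)$.
Faithfulness says that learning does not destroy such models as long as propagation leaves $\nxt(\sigma)$ undefined.
The definition ranges over all closed assignments, not only over trails of the run. This is how it controls the
reuse of a clause under other decisions.

\begin{example} \label{ex:witness}
Let $n=7$ and let the order begin with $x_{14}\prec x_{24}\prec x_{23}\prec x_{13}\prec x_{56}$.
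Then $A$ consists of the first four variables and $W=\{1,2,3,4\}$. The assignment
$\sigma=\{x_{14},x_{24},x_{23}\}$ is open and $0$-closed, with $\nxt(\sigma)=x_{13}$.
Give $p_7$ a value $a$ with $g_7(a)=x_{13}$. The vertex orders
\[ \beta_1:\ 7,2,1,3,4,5,6 \qquad\qquad \beta_2:\ 7,1,2,3,4,5,6 \]
are then witnesses of $\sigma$. Both falsify $D=M_7\lor[p_7\ne a]\lor\neg x_{13}$. Only $\beta_1$ is tight, because in
$\beta_2$ the vertex $2$ lies between $1$ and $3$.

Under the different decisions $x_{14},\neg x_{24},x_{23}$, transitivity propagates $x_{12}$ and $x_{13}$.
Resolving $D$ with the reason $\neg x_{12}\lor\neg x_{23}\lor x_{13}$ gives
$M_7\lor[p_7\ne a]\lor\neg x_{12}\lor\neg x_{23}$. This clause lacks $x_{13}$ and is false in $\beta_2$, but it is
true in $\beta_1$. An unrestricted learning scheme may perform such steps, which is why we admit only tight
witnesses for oldest-first runs.
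\end{example}

We need a few elementary properties of $G_n$ and a supply of witnesses. The three vertices outside $W$ guarantee
that a witness can accommodate one arbitrary literal in addition to the local ones.

\begin{lemma}[Basic Properties] \label{lem:basic}
  (a)~Every input clause is a local transitivity clause or has at least two non-local literals.
  (b)~If $\sigma$ is $0$-closed and $L$ is undefined in $\sigma$, then $\sigma\cup\{L\}$ is orderable.
  (c)~A local orderable set stays orderable when one non-local literal is added.
  (d)~Every input clause respects every open assignment.
\end{lemma}

\begin{lemma}[Witness Construction] \label{lem:witness}
  Let $\sigma$ be open, $x=\nxt(\sigma)$, and let $\rho\supseteq\loc(\sigma)$ be orderable with at most one non-local
  literal. Then some witness of $\sigma$ contains $\rho$. If $\rho\cup\{x\}$ and $\rho\cup\{\neg x\}$ are both
  orderable, then some tight witness of $\sigma$ contains $\rho$.
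\end{lemma}

Faithfulness has three consequences. The first is that a learned clause cannot propagate a non-local literal from
an open local assignment, unless an older clause is false or unit there as well.

\begin{lemma}[No Escape] \label{lem:escape}
  Let the run be faithful up to $k$ and let $\sigma$ be open. Let $D\in N_k$ have exactly one non-local literal, and
  let all its local literals be false in $\sigma$. Then $D=C_i$ for some $i\le k$, and $\sigma$ is not $(i-1)$-closed.
\end{lemma}

The second is that the trail is local until $A$ is fully assigned, at least when a decision is made, and that
conflict analysis cannot lose track of these decisions.

\begin{lemma}[Decisions Are Recorded] \label{lem:recorded}
  Let the run be faithful up to $k$ and reach the state $(\Gamma',K,\Gamma'';C_1,\ldots,C_k)$, where $K$ is a decision
  and $\Gamma'$ is open. Then $\Gamma'$ is local and $\nxt(\Gamma')=\var(K)$. Moreover, $\Gamma'$ is respected by every
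  clause of $N_k$ and by every clause that Learn can derive in this state.
\end{lemma}

The third is where the static order is decisive. If the solver propagates a variable that is still to be decided
under $\sigma$, then it has contradicted $\sigma$ at an earlier decision.

\begin{lemma}[Divergence] \label{lem:diverge}
  Let the run be faithful up to $k$ and reach the state $(\Gamma;C_1,\ldots,C_k)$. Let $\sigma$ be open and $k$-closed,
  and let $\nxt(\sigma)$ be propagated on $\Gamma$. Then $\Gamma=\Gamma',K,\Gamma''$ for a decision $K$ to the left of
  $\nxt(\sigma)$ such that $\Gamma'$ is open, $\Gamma'\subseteq\loc(\sigma)$, and $\comp(K)\in\loc(\sigma)$.
\end{lemma}

A new clause can violate the invariant for $\sigma$ only if $\nxt(\sigma)$ is a pivot. We then play the decision $K$
of Lem.~\ref{lem:diverge} against a witness of $\Gamma'$. For UIP runs this witness falsifies the new clause.
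For oldest-first runs it falsifies the reason of the pivot.

\begin{lemma}[UIP Runs Stay Faithful] \label{lem:uip}
  If a UIP run is faithful up to $k$ and learns a clause $C_{k+1}$, then it is faithful up to $k+1$.
\end{lemma}

\begin{lemma}[Oldest-First Runs Stay Faithful] \label{lem:oldest}
  If an oldest-first run is faithful up to $k$ and learns a clause $C_{k+1}$, then it is faithful up to $k+1$.
\end{lemma}

It remains to measure progress. A \emph{profile} is an orderable assignment that defines exactly the variables of
$A$. A clause $C$ \emph{covers} a profile $\lambda$ if $C$ is local and $\lambda\cup\comp(C)$ is orderable.
The empty clause covers all profiles. In Ex.~\ref{ex:witness} the profiles are the $14$ acyclic orientations of a
cycle of length four.

\begin{lemma}[Number of Profiles] \label{lem:profiles}
  There are at least $2^{n/2-2}$ profiles.
\end{lemma}

\begin{lemma}[One Profile per Clause] \label{lem:progress}
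  If the run is faithful up to $k\ge1$, then $C_k$ covers at most one profile that none of $C_1,\ldots,C_{k-1}$ covers.
\end{lemma}

\begin{theorem}[Lower Bound for Every Order] \label{thm:main}
  Let $n\ge4$ and let $\prec$ be any order of the variables of $G_n$. Every refutation of $G_n$ that is a UIP run or an
  oldest-first run learns at least $2^{n/2-2}$ clauses.
\end{theorem}

The static order alone is responsible for this bound. Pipatsrisawat and Darwiche~\cite{PD} proved that CDCL with
restarts, free decisions, and any asserting learning scheme can refute a clause set in time polynomial in its size
and in the size of its shortest resolution refutation. First-UIP learning is asserting and learns one clause per
conflict.

\begin{corollary}[Static Versus Free Decisions] \label{cor:sep}
  First-UIP CDCL with restarts can refute $G_n$ in polynomial time if decisions are free. Under every static order it
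  needs at least $2^{n/2-2}$ conflicts.
\end{corollary}

\section{Conclusion}

No static variable order lets first-UIP CDCL simulate resolution, although this solver can derive clauses by steps
that ordered resolution forbids. Under oldest-first propagation no other learning scheme helps either.
Some assumption on propagation is necessary for the latter statement, because the solver of~\cite{MPR} that may
ignore unit and false clauses does simulate resolution.

Our proof does not cover runs that use both remaining freedoms at once, that is, runs that resolve below the
conflict level and also propagate in an arbitrary order. Clause minimization combined with the propagation order of
a watched-literal implementation is such a case. The proof also assumes that learned clauses are kept. With a static
order this assumption is not obviously harmless, since deleting a clause can turn a propagation back into a decision.
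Finally, the guard clauses of $G_n$ have more than $n$ literals, and we do not know whether the separation holds for
clauses of bounded width. We leave these three questions for future work.

\section*{Appendix}

\subsection*{Lemma~\ref{lem:short} (Short Refutations)}
The set $G_n$ has $O(n^2)$ variables, $O(n^3)$ clauses, and a resolution refutation with $O(n^3)$ steps.
\begin{proof}
The first two bounds follow from $2^b=O(n^2)$. For each $v$ and $a$, resolving the two guard clauses gives
$M_v\lor[p_v\ne a]$. A complete binary tree of resolutions on the variables of $p_v$ then gives $M_v$.
This takes fewer than $2^{b+1}$ steps per vertex.

The rest is St{\aa}lmarck's refutation~\cite{Stalmarck}. For $v\le m$ let
$M_v^m:=\bigvee_{u\le m,\,u\ne v}x_{uv}$. Then $M_v^n=M_v$ and $M_1^1=\bot$. Suppose that $M_1^m,\ldots,M_m^m$ have
been derived, and let $v<m$. Start with $M_m^m$, which contains $x_{vm}$. For each $u<m$ with $u\ne v$, resolve on
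$x_{um}$ with the transitivity clause $\neg x_{um}\lor x_{vm}\lor x_{uv}$. The result is $x_{vm}\lor M_v^{m-1}$.
Resolving it with $M_v^m=x_{mv}\lor M_v^{m-1}$ gives $M_v^{m-1}$. Each pair $(m,v)$ takes fewer than $n$ steps. \qed
\end{proof}

\subsection*{Lemma~\ref{lem:basic} (Basic Properties)}
(a)~Every input clause is a local transitivity clause or has at least two non-local literals.
(b)~If $\sigma$ is $0$-closed and $L$ is undefined in $\sigma$, then $\sigma\cup\{L\}$ is orderable.
(c)~A local orderable set stays orderable when one non-local literal is added.
(d)~Every input clause respects every open assignment.
\begin{proof}
\begin{description}
  \item[(a)] If one of the three vertices of a transitivity clause is outside $W$, then two of its literals are
    non-local. A guard clause for $v$ contains $x_{uv}$ for all $u\ne v$, and at least two such $u$ are outside $W$.
  \item[(b)] Let $x_{uv},x_{vw}\in\sigma$. Then $u\ne w$, and $x_{uw}\in\sigma$ because
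    $\neg x_{uv}\lor\neg x_{vw}\lor x_{uw}$ is neither false nor unit. So the arcs of $\sigma$ form a strict partial
    order. The literal $L$ concerns a pointer or adds an arc between two incomparable vertices. Neither creates a cycle.
  \item[(c)] The new literal concerns a pointer or adds an arc with an endpoint outside $W$. No other arc touches
    this endpoint.
  \item[(d)] The only input clause that is false in a witness of $\sigma$ contains its target $\nxt(\sigma)$. \qed
\end{description}
\end{proof}

\subsection*{Lemma~\ref{lem:witness} (Witness Construction)}
Let $\sigma$ be open, $x=\nxt(\sigma)$, and let $\rho\supseteq\loc(\sigma)$ be orderable with at most one non-local
literal. Then some witness of $\sigma$ contains $\rho$. If $\rho\cup\{x\}$ and $\rho\cup\{\neg x\}$ are both
orderable, then some tight witness of $\sigma$ contains $\rho$.
\begin{proof}
At least three vertices are outside $W$, and a variable belongs to at most two vertices. So there is a vertex
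$v\notin W$ to which no variable of $\rho$ belongs. The variable $x$ is local and does not belong to $v$ either.
Hence $g_v(a)=x$ for some $a$. Take a candidate containing $\rho$, move $v$ to the front of its vertex order, and set
$p_v$ to $a$. Only variables belonging to $v$ change. The result is a candidate that contains $\rho$ and has the
target $x$.

Now let both extensions of $\rho$ be orderable. If $x$ is a pointer variable, every witness is tight.
Otherwise $x$ is the edge variable of two vertices $u,w\in W$, and the arcs of $\rho$ contain no directed path between
$u$ and $w$ in either direction. Merging $u$ and $w$ therefore leaves the arcs acyclic. So we can start from a
candidate in which $u$ and $w$ are neighbors in the vertex order. They remain neighbors when $v$ is moved.
Flipping $x$ swaps them and yields a linear order again. \qed
\end{proof}

\subsection*{Lemma~\ref{lem:escape} (No Escape)}
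Let the run be faithful up to $k$ and let $\sigma$ be open. Let $D\in N_k$ have exactly one non-local literal, and let
all its local literals be false in $\sigma$. Then $D=C_i$ for some $i\le k$, and $\sigma$ is not $(i-1)$-closed.
\begin{proof}
By Lem.~\ref{lem:basic}(a), $D$ is not an input clause, so $D=C_i$ with $i\le k$. Suppose that $\sigma$ is
$(i-1)$-closed. Let $L$ be the non-local literal of $D$, let $x=\nxt(\sigma)$, and put
$\rho=\loc(\sigma)\cup\{\comp(L)\}$. By Lem.~\ref{lem:basic}(b) and~(c), both $\rho\cup\{x\}$ and $\rho\cup\{\neg x\}$
are orderable. By Lem.~\ref{lem:witness}, a tight witness of $\sigma$ contains $\rho$ and thus falsifies $D$.
But $x$ does not occur in $D$, because $x$ is local and undefined in $\sigma$. So $C_i$ does not respect $\sigma$,
contrary to faithfulness. \qed
\end{proof}

\subsection*{Lemma~\ref{lem:recorded} (Decisions Are Recorded)}
Let the run be faithful up to $k$ and reach the state $(\Gamma',K,\Gamma'';C_1,\ldots,C_k)$, where $K$ is a decision
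and $\Gamma'$ is open. Then $\Gamma'$ is local and $\nxt(\Gamma')=\var(K)$. Moreover, $\Gamma'$ is respected by every
clause of $N_k$ and by every clause that Learn can derive in this state.
\begin{proof}
Consider the application of Decide that put this occurrence of $K$ on the trail. Let $j\le k$ be the number of clauses
learned before it. Then $\Gamma'$ is $j$-closed and $\var(K)=\nxt(\Gamma')\in A$.

The decisions in $\Gamma'$ have variables smaller than $\var(K)$, so they are local. Suppose that $\Gamma'$ contains a
non-local literal. The leftmost one is then propagated. Its reason lies in $N_j$ and has exactly one non-local literal,
and the other literals of the reason are false in $\Gamma'$. By Lem.~\ref{lem:escape}, $\Gamma'$ is not $(i-1)$-closed
for some $i\le j$, a contradiction. So $\Gamma'$ is local.

The clauses of $N_j$ respect $\Gamma'$ by Lem.~\ref{lem:basic}(d) and faithfulness. We treat $C_{j+1},\ldots,C_k$, and
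then any clause derivable in the present state, by induction. Each such clause $C$ is derived while the decision $K$ is
on the trail, so $\var(K)$ is not a pivot. If an admissible witness of $\Gamma'$ falsifies $C$, then it falsifies a
premise. This premise respects $\Gamma'$ and therefore contains $\var(K)$. Hence $\var(K)$ occurs in $C$. \qed
\end{proof}

\subsection*{Lemma~\ref{lem:diverge} (Divergence)}
Let the run be faithful up to $k$ and reach the state $(\Gamma;C_1,\ldots,C_k)$. Let $\sigma$ be open and $k$-closed,
and let $\nxt(\sigma)$ be propagated on $\Gamma$. Then $\Gamma=\Gamma',K,\Gamma''$ for a decision $K$ to the left of
$\nxt(\sigma)$ such that $\Gamma'$ is open, $\Gamma'\subseteq\loc(\sigma)$, and $\comp(K)\in\loc(\sigma)$.
\begin{proof}
Let $x=\nxt(\sigma)$. Let $K$ be the leftmost literal of $\Gamma$ that is not in $\sigma$, and let
$\Gamma'\subseteq\sigma$ be the part of $\Gamma$ before it. Since $x$ is undefined in $\sigma$, the literal $K$ exists
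and does not stand to the right of $x$. If $K$ were propagated, its reason would be false or unit in the $k$-closed
assignment $\sigma$. So $K$ is a decision and stands strictly to the left of $x$.

Thus $x$ is undefined in $\Gamma'$. It follows that $\Gamma'$ is open and $\var(K)\prec x$. Hence $\var(K)$ lies in $A$
and is defined in $\sigma$, which gives $\comp(K)\in\loc(\sigma)$. Finally, $\Gamma'$ is local by
Lem.~\ref{lem:recorded}, so $\Gamma'\subseteq\loc(\sigma)$. \qed
\end{proof}

\subsection*{Lemma~\ref{lem:uip} (UIP Runs Stay Faithful)}
If a UIP run is faithful up to $k$ and learns a clause $C_{k+1}$, then it is faithful up to $k+1$.
\begin{proof}
Let $C=C_{k+1}$ be learned from the trail $\Gamma$. Let $\sigma$ be open and $k$-closed, and let $x=\nxt(\sigma)$.
Every clause of $N_k$ respects $\sigma$, by Lem.~\ref{lem:basic}(d) and faithfulness. Suppose that a witness $\beta$ of
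$\sigma$ falsifies $C$ although $x$ does not occur in $C$.
\begin{description}
  \item[(1)] The witness $\beta$ falsifies a premise, and this premise contains $x$. So $x$ is a pivot and is
    propagated on $\Gamma$. Take $\Gamma'$ and $K$ from Lem.~\ref{lem:diverge}. As $x$ stands to the right of the
    decision $K$, it has positive level. By Def.~\ref{def:runs}(ii), it stands to the right of all variables of $C$.
  \item[(2)] The clause $C$ has at most one non-local literal. This is clear if $|C|\le1$. Otherwise, by
    Def.~\ref{def:runs}(i), the highest level in $C$ is positive. Let $\Gamma^*$ be the part of $\Gamma$ before the
    decision of this level. By~(1), $x$ is undefined in $\Gamma^*$. So $\Gamma^*$ is open, and it is local by
    Lem.~\ref{lem:recorded}. By Def.~\ref{def:runs}(i), all literals of $C$ but one are false in $\Gamma^*$.
  \item[(3)] Put $\rho=\Gamma'\cup\comp(C)$. We have $\Gamma'\subseteq\loc(\sigma)\subseteq\beta$ and
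    $\comp(C)\subseteq\beta$, so $\rho$ is orderable. By~(2), it has at most one non-local literal.
    Lem.~\ref{lem:witness} gives a witness of $\Gamma'$ that contains $\rho$ and thus falsifies $C$.
  \item[(4)] By Lem.~\ref{lem:recorded}, $C$ respects $\Gamma'$. So $\var(K)$ occurs in $C$. Since $C$ is false in
    $\Gamma$, this means $\comp(K)\in C$. But $\comp(K)\in\loc(\sigma)\subseteq\beta$. Hence $\beta$ satisfies $C$,
    a contradiction. \qed
\end{description}
\end{proof}

\subsection*{Lemma~\ref{lem:oldest} (Oldest-First Runs Stay Faithful)}
If an oldest-first run is faithful up to $k$ and learns a clause $C_{k+1}$, then it is faithful up to $k+1$.
\begin{proof}
Let $C=C_{k+1}$ be learned from the trail $\Gamma$ through $E_0,\ldots,E_r=C$. Let $\sigma$ be open and $k$-closed, and
let $x=\nxt(\sigma)$. Again every clause of $N_k$ respects $\sigma$. Suppose that a tight witness $\beta$ of $\sigma$
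falsifies $C$ although $x$ does not occur in $C$.
\begin{description}
  \item[(1)] Let $i$ be minimal such that $\beta$ falsifies $E_i$ and $x$ does not occur in $E_i$. Then $i>0$, because
    $E_0$ respects $\sigma$. If the pivot of step $i$ were not $x$, then neither $E_{i-1}$ nor $D_i$ would contain $x$,
    and $\beta$ would falsify one of them. This contradicts the minimality of $i$ or the fact that $D_i$ respects
    $\sigma$. So the pivot is $x$. Write $L=L_i$ and $R=D_i$. Then $\var(L)=x$, and $\beta$ falsifies
    $R\setminus\{L\}\subseteq E_i$.
  \item[(2)] Let $\beta^*$ be obtained from $\beta$ by flipping $x$, if necessary, so that $L$ is false.
    Since $\beta$ is tight, $\beta^*$ is a candidate. It contains $\loc(\sigma)$ and falsifies $R$.
  \item[(3)] Let $\Delta$ be the part of $\Gamma$ before $L$. All prefixes of $\Delta$ are open, so its decisions have
    variables in $A$. We claim that $\Delta$ is local. Otherwise its leftmost non-local literal is propagated, from a
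    local open prefix $\Delta'$. By Lem.~\ref{lem:escape}, the reason is some $C_j$ and $\Delta'$ is not $(j-1)$-closed.
    This is impossible in an oldest-first run.
  \item[(4)] By~(3), $R$ is local. By~(2), it is not a transitivity clause. So $R$ is a learned clause, by
    Lem.~\ref{lem:basic}(a). As the run is oldest-first, $\Delta$ is $0$-closed. By Lem.~\ref{lem:basic}(b),
    $\Delta\cup\{\comp(L)\}$ is orderable.
  \item[(5)] Take $\Gamma'$ and $K$ from Lem.~\ref{lem:diverge}. Then $\Gamma',K$ is a prefix of $\Delta$. The set
    $\rho=\Gamma'\cup\comp(R)$ is local, and
    \[ \rho\cup\{K\}\subseteq\Delta\cup\{\comp(L)\}, \qquad \rho\cup\{\comp(K)\}\subseteq\beta^* . \]
    So both extensions of $\rho$ are orderable. In particular, $\var(K)$ does not occur in $R$.
  \item[(6)] We have $\nxt(\Gamma')=\var(K)$ by Lem.~\ref{lem:recorded}. By~(5) and Lem.~\ref{lem:witness}, a tight
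    witness of $\Gamma'$ contains $\rho$ and thus falsifies $R$. Hence $R\in N_k$ does not respect $\Gamma'$.
    This contradicts Lem.~\ref{lem:recorded}. \qed
\end{description}
\end{proof}

\subsection*{Lemma~\ref{lem:profiles} (Number of Profiles)}
There are at least $2^{n/2-2}$ profiles.
\begin{proof}
Assign the variables of $A$ in the order $\prec$. Every orderable assignment has at least one orderable extension to the
next variable. Call a variable of $A$ \emph{fresh} if it belongs to a vertex to which no smaller variable belongs.
For a fresh variable both extensions are orderable, because it is a pointer variable or its arc has an endpoint that
no earlier arc touches. Only fresh variables contribute new vertices to $W$, and each contributes at most two.
So there are at least $|W|/2\ge n/2-2$ of them. \qed
\end{proof}

\subsection*{Lemma~\ref{lem:progress} (One Profile per Clause)}
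If the run is faithful up to $k\ge1$, then $C_k$ covers at most one profile that none of $C_1,\ldots,C_{k-1}$ covers.
\begin{proof}
Suppose that $C_k$ covers two such profiles $\lambda_1\ne\lambda_2$. For $t=1,2$ choose a candidate
$\beta_t\supseteq\lambda_t\cup\comp(C_k)$, and put $\sigma=\loc(\beta_1\cap\beta_2)$. This assignment is open, since
$\lambda_1\ne\lambda_2$. It contains $\comp(C_k)$, since $C_k$ is local.

Let $D\in N_{k-1}$ be local. Then $\beta_1$ and $\beta_2$ both satisfy $D$. Indeed, $D$ is a transitivity clause or a
learned clause, and a local learned clause that is false in $\beta_t$ covers $\lambda_t$. So $D$ is not false in
$\sigma$. It is not unit either, because its undefined literal would be true in both candidates and hence in $\sigma$.

We now show by induction on $i\le k-1$ that $\sigma$ is $i$-closed. Only non-local clauses remain to be checked, and all
non-local literals are undefined in $\sigma$. For $i=0$ the claim follows from Lem.~\ref{lem:basic}(a).
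Let $\sigma$ be $(i-1)$-closed and let $C_i$ be non-local. Then $C_i$ is not false in $\sigma$. If it were unit, it
would have exactly one non-local literal and all its local literals would be false, contradicting
Lem.~\ref{lem:escape}.

Thus $\sigma$ is open and $(k-1)$-closed. By Lem.~\ref{lem:basic}(b) and Lem.~\ref{lem:witness}, it has a tight witness.
This witness contains $\sigma$ and therefore falsifies $C_k$. All variables of $C_k$ are defined in $\sigma$, so
$\nxt(\sigma)$ does not occur in $C_k$. Hence $C_k$ does not respect $\sigma$, contrary to faithfulness. \qed
\end{proof}

\subsection*{Theorem~\ref{thm:main} (Lower Bound for Every Order)}
Let $n\ge4$ and let $\prec$ be any order of the variables of $G_n$. Every refutation of $G_n$ that is a UIP run or an
oldest-first run learns at least $2^{n/2-2}$ clauses.
\begin{proof}
Let $C_k=\bot$. Every run is faithful up to $0$. By induction with Lem.~\ref{lem:uip} or Lem.~\ref{lem:oldest},
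respectively, the run is faithful up to $k$. By Lem.~\ref{lem:progress}, the clauses $C_1,\ldots,C_k$ together cover at
most $k$ profiles. But $\bot$ covers all profiles, so $k\ge2^{n/2-2}$ by Lem.~\ref{lem:profiles}. \qed
\end{proof}

\subsection*{Corollary~\ref{cor:sep} (Static Versus Free Decisions)}
First-UIP CDCL with restarts can refute $G_n$ in polynomial time if decisions are free. Under every static order it
needs at least $2^{n/2-2}$ conflicts.
\begin{proof}
The upper bound follows from Lem.~\ref{lem:short} and the theorem of Pipatsrisawat and Darwiche stated in
Sec.~\ref{sec:lower}. Under a static order the solver performs a UIP run and learns one clause per conflict, counting
$\bot$ for the final one. So Thm.~\ref{thm:main} applies. \qed
\end{proof}

\end{document}
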